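\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cS{\mathcal{S}}
\newcommand\cU{\mathcal{U}}
\newcommand\frF{\mathfrak{F}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Fully nonlinear equations measurable in time]
{On fully nonlinear parabolic equations with coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Krylov, and Li asked whether the $W^{1,2}_p$ theory of convex fully nonlinear parabolic equations extends to operators that are only measurable in time. We show that in dimensions $d\ge3$ it does not, and that for $d\ge10$ it fails for every $p>d+1$. For operators that are not homogeneous, the Hessian can blow up already when $d=2$. In the positive direction, we prove an interior $W^{1,2}_{3+\eps}$ estimate in all dimensions with no regularity in time. We also prove solvability in bounded cylinders with coefficients VMO in space, for $d=2$ and $3<p<3+\eps$ with no regularity in time, and for all $d$ and $p>d+1$ when the operator is locally close to one of bounded variation in time.
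\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this article is the equation
\begin{equation}\label{main}
\partial_tu+F(D^2u,t,x)+G(D^2u,Du,u,t,x)=0
\end{equation}
in $\cD_T=(0,T)\times\cD$, where $\cD\subset\bR^d$ is a bounded $C^{1,1}$ domain. The data are prescribed on the parabolic boundary $\partial'\cD_T$, which consists of the lateral surface and the face $t=T$. Dong, Krylov, and Li \cite{DKL} solved this problem in $W^{1,2}_p$, $p>d+1$, for $F$ that is convex, positively homogeneous, and VMO jointly in $(t,x)$. For linear equations no regularity in $t$ is needed \cite{Kr07}, and the introduction of \cite{DKL} raises the question whether this remains true for nonlinear ones. We answer the question in the negative for $d\ge3$, and we remove the VMO condition in $t$ in two situations.

Let $\cS$ be the space of symmetric $d\times d$ matrices. Fix $\delta\in(0,1)$ and $K\ge0$. A function $F$ on $\cS$ is called \emph{$\delta$-elliptic} if
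\[
\delta|\xi|^2\le F(u''+\xi\xi^*)-F(u'')\le\delta^{-1}|\xi|^2,\qquad u''\in\cS,\ \xi\in\bR^d.
\]
We suppose that $F$ and $G$ are measurable in $(t,x)\in\bR^{d+1}$ and satisfy the following conditions, in which $\theta>0$ is a small parameter.

\smallskip
$({\rm H}_1)$ $F$ is $\delta$-elliptic in $u''$ and $F(0,t,x)=0$.

$({\rm H}_2)$ $G$ is nonincreasing in $u$, is Lipschitz in $(u',u)$ with constant $K$, and
\[
|G(u'',u',u,t,x)|\le\theta|u''|+K(|u'|+|u|)+\bar G(t,x).
\]

$({\rm H}_3)$ $F+G$ is $\delta$-elliptic in $u''$.
\smallskip

Put $Q_r(t,x)=(t,t+r^2)\times B_r(x)$ and $Q_r=Q_r(0,0)$. Let $\frF$ be the class of functions $\bar F(u'',t)$ that are measurable in $t\in\bR$, are convex and $\delta$-elliptic in $u''$, and vanish at $u''=0$. For $V\ge0$, let $\frF(V)$ consist of those $\bar F\in\frF$ for which there is a nondecreasing $\Lambda:\bR\to[0,V]$ with
\[
|\bar F(u'',t)-\bar F(u'',s)|\le|\Lambda(t)-\Lambda(s)|\,|u''|.
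\]
Below, $\frF'$ stands for $\frF$ or $\frF(V)$.

\begin{assumption}\label{A}
There is $R_0\in(0,1]$ such that for all $r\le R_0$, $\tau\in\bR$, and $z\in\cD$ some $\bar F\in\frF'$ satisfies
\[
\int_{Q_r(\tau,z)}\sup_{u''\ne0}\frac{|F(u'',t,x)-\bar F(u'',t)|}{|u''|}\,dx\,dt\le\theta r^{d+2}.
\]
\end{assumption}

Our first result is the solvability theorem.

\begin{theorem}\label{T1}
There is $\eps=\eps(\delta)>0$ with the following property. Suppose that one of these conditions holds:

{\rm(a)} $\frF'=\frF$, and either $d=1$, $p>2$, or $d=2$, $3<p<3+\eps$;

{\rm(b)} $\frF'=\frF(V)$ for some $V<\infty$, $d\ge1$, and $p>d+1$.

\noindent Then there is $\theta>0$, depending only on $d,p,\delta$, the $C^{1,1}$ norm of $\partial\cD$, and in case {\rm(b)} on $V$, such that under $({\rm H}_1)$--$({\rm H}_3)$ and Assumption \ref{A} the following is true. If $\bar G\in L_p(\cD_T)$ and $g\in W^{1,2}_p(\cD_T)$, then \eqref{main} has a unique solution $u\in W^{1,2}_p(\cD_T)$ equal to $g$ on $\partial'\cD_T$, and
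\begin{equation}\label{est}
\|u\|_{W^{1,2}_p(\cD_T)}\le N\|\bar G\|_{L_p(\cD_T)}+N\|g\|_{W^{1,2}_p(\cD_T)}.
\end{equation}
Here $N$ depends only on $d,p,\delta,V,K,R_0,\cD$, and $T$.
\end{theorem}

Case (a) rests on new interior estimates for the model equation
\begin{equation}\label{model}
\partial_tv+F(D^2v,t)=0,\qquad F\in\frF.
\end{equation}
Denote by $\lambda_2(M)$ the second largest eigenvalue of $M\in\cS$.

\begin{theorem}\label{T2}
Let $d\ge2$, let $F\in\frF$ be smooth, and let $v$ be a bounded smooth solution of \eqref{model} in $Q_2$. Then
\begin{gather}
|D^2v|\le N\big(\lambda_2(D^2v)_++\sup_{Q_2}|v|\big)\quad\text{in }Q_1,\label{point}\\
\|D^2v\|_{L_{3+\eps}(Q_1)}\le N\sup_{Q_2}|v|,\label{three}
\end{gather}
where $\eps>0$ and $N$ depend only on $d$ and $\delta$.
\end{theorem}

The next theorem shows that the exponent in \eqref{three} cannot be arbitrarily large. Set
\[
p_3=25,\qquad p_4=12,\qquad p_d=11\quad\text{for }d\ge5.
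\]

\begin{theorem}\label{T3}
Suppose that either {\rm(i)} $d\ge3$ and $p>p_d$, or {\rm(ii)} $d\ge2$ and $p>6$. Then there exist $\delta$, an operator $F\in\frF$, which in case {\rm(i)} is positively homogeneous of degree one in $u''$, and a solution $v$ of \eqref{model} in $Q_1$ such that $v$ and $Dv$ are bounded, $\partial_tv$ and $D^2v$ are bounded in $Q_1\cap\{t>\tau\}$ for each $\tau>0$, and
\[
D^2v\notin L_p(Q_r)\quad\text{for all }r\in(0,1).
\]
If $\alpha>4/(3d-4)$ in case {\rm(i)}, or $\alpha>1/(2d-1)$ in case {\rm(ii)}, then one can arrange instead that $\sup_{0<t<r^2}[Dv(t,\cdot)]_{C^\alpha(B_r)}=\infty$ for all $r$.
\end{theorem}

\begin{corollary}\label{C}
Let $d\ge3$ and $p>\max(p_d,d+1)$. There exist $\delta$, a positively homogeneous $F\in\frF$, and a bounded $f$ such that the problem
\[
\partial_tu+F(D^2u,t)=f\ \text{ in }\cD_T,\qquad u=0\ \text{ on }\partial'\cD_T
\]
has no solution in $W^{1,2}_p(\cD_T)$. For $d\ge10$ this applies to every $p>d+1$.
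\end{corollary}

Interior $W^2_p$ estimates for fully nonlinear equations go back to Caffarelli \cite{Ca89} and, in the parabolic case, to Wang \cite{Wa92}; see also \cite{CKS}. After \cite{DKL}, Krylov \cite{Kr17} removed the homogeneity of $F$ and the convexity of $F+G$, and Dong and Krylov \cite{DK19} obtained weighted and mixed-norm estimates. In all these works the comparison operator $\bar F$ is independent of $t$, so that even one large jump in time is excluded. For operators measurable in time, Kovats \cite{Ko02} estimated pure second derivatives by Bernstein's method, and Krylov \cite{Kr12} proved $C^{1+\alpha}$ regularity for some $\alpha>0$. Theorem \ref{T3} shows that the Evans--Krylov theorem fails for such operators, and that no exponent $\alpha>0$ works in all dimensions.

Estimate \eqref{three} uses more than the semiconvexity of $v$ and the linear equation it satisfies. Indeed, for every $p>2$, Dong and Li \cite{DL26} recently constructed solutions of uniformly parabolic linear equations in one space variable that are convex in $x$ and have $D^2v\notin L_p$.

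The counterexample grows out of the observation that $x^1x^2x^3+t(x^3)_+$ solves the degenerate equation $\partial_tu=D_{11}u+D_{22}u+(D_{12}u)_+$. A little diffusion in $x^3$ turns the kink into a thin layer in which the Hessian is large. We magnify this layer, steer the solution back to a cubic polynomial by choosing the operator suitably, and repeat with the coordinates permuted. After $d$ rounds all directions have been contracted equally, so the ellipticity constant does not deteriorate. Reading off an operator from a prescribed function is a familiar device for elliptic equations; see \cite{NV}.

\begin{remark}
With $V=0$, case (b) contains the parabolic theorem of \cite{DKL} (see Remark 3.1 there), except that we let $N$ depend on $T$. Now suppose that $F$ is convex in $u''$ and, in the norm $\sup|F|/|u''|$, is uniformly continuous in $x$ and has one-sided limits at each $t\in[0,T]$, uniformly in $x$. Extend it to be constant in $t$ outside $[0,T]$. On a small cylinder $F$ is then close to an operator with at most one jump. Hence Assumption \ref{A} holds with $V=2\sqrt d/\delta$ for every $\theta$.
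\end{remark}

\begin{remark}
We do not determine the optimal exponent. If $\delta$ is allowed to be arbitrarily small and $d\ge2$, it lies between $3$ and $6$. We also do not know whether $p$ must be restricted for \emph{homogeneous} operators when $d=2$, or whether case (a) holds for homogeneous operators and $p$ close to $d+1$ when $3\le d\le9$.
\end{remark}

Section \ref{S2} treats the model equation in the interior and contains the proof of Theorem \ref{T2}. Section \ref{S3} treats it near a flat boundary, and Theorem \ref{T1} is proved in Section \ref{S4}. Section \ref{S5} gives the steering lemma, which is used in Section \ref{S6} to prove Theorem \ref{T3} and Corollary \ref{C}. Results of \cite{DKL} and \cite{Kr17} are numbered as in their arXiv versions.

\section{Interior estimates for equations independent of $x$}\label{S2}

In this section $F\in\frF$ is smooth. Solutions of \eqref{model} are then smooth, and the Dirichlet problem with continuous data is solvable \cite{Kr87}. Unless stated otherwise, constants depend only on $d$ and $\delta$. We write $(f)_U$ for the average of $f$ over $U$, $x=(x^1,x')$, and $Q_r^+=Q_r\cap\{x^1>0\}$. The letter $\ell$ denotes affine functions of $x$, and $L$ denotes operators $a^{ij}D_{ij}$ with measurable coefficients and $\delta I\le a\le\delta^{-1}I$.

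The functions $v-\ell$ and $D_ev$, and the difference of two solutions, satisfy equations of the form $\partial_tw+Lw=0$. By the convexity of $F$, we have $\partial_tw+Lw\le0$ for $w=D_{ee}v$. We use the Aleksandrov estimate, the Krylov--Safonov estimate, the weak Harnack inequality, and the local maximum principle with an arbitrary positive exponent; see \cite[Chapter VII]{Li96}. We also use the parabolic form \cite[Lemma 5.5]{DKL} of Lin's estimate \cite{Lin}. It says that, for some $\gamma\in(0,1]$ and all $w\in C(\bar Q_r)$ that belong to $W^{1,2}_{d+1}(Q_\rho)$ for every $\rho<r$,
\begin{equation}\label{lin}
(|D^2w|^\gamma)_{Q_r}^{1/\gamma}\le Nr^{-2}\sup_{\partial'Q_r}|w|+N(|\partial_tw+Lw|^{d+1})_{Q_r}^{1/(d+1)}.
\end{equation}
By odd reflection, the same holds in $Q_r^+$ if $w=0$ for $x^1=0$.

\begin{lemma}\label{semi}
Let $v$ solve \eqref{model} in $Q_1$, $|v|\le1$, and $r<1$. Then, with $N=N(d,\delta,r)$, we have $D^2v\ge-NI$ and $|Dv|\le N$ in $Q_r$, and
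\[
\int_{Q_r}\big(|D^2v|^2+\lambda_2(D^2v)_+^3\big)\,dx\,dt\le N.
\]
For $d=1$ the term with $\lambda_2$ is omitted.
\end{lemma}

\begin{proof}
The local maximum principle for $-D_{ee}v$, together with \eqref{lin}, gives the lower bound for $D^2v$ in any smaller cylinder (cf.\ \cite{Ko02}). The bound for $Dv$ follows. For large $N$, the function
\begin{equation}\label{convex}
\tilde v=v+N|x|^2+\int_0^tF(-2NI,s)\,ds
\end{equation}
satisfies $D^2\tilde v\ge I$ in $Q_r$. It solves \eqref{model} with the operator $F(u''-2NI,t)-F(-2NI,t)$, which belongs to $\frF$. In particular, $-\partial_t\tilde v\ge\delta\Delta\tilde v>0$.

Let $\xi$ be a group of one or two space variables, and freeze the others. As in \cite{Ts85}, consider the map
\[
(t,\xi)\mapsto(D_\xi\tilde v,\ \tilde v-\xi\cdot D_\xi\tilde v).
\]
It is injective, because $\tilde v$ is strictly convex in $\xi$ and strictly decreasing in $t$. Its image is bounded, and its Jacobian is $\pm\partial_t\tilde v\det D^2_\xi\tilde v$. Hence $\int_{Q_r}\Delta\tilde v\det D^2_\xi\tilde v\le N$. Summing over all groups of one variable bounds the integral of $(\Delta\tilde v)^2$. Summing over all groups of two bounds the integral of $\lambda_2(D^2\tilde v)^3$.
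\end{proof}

\begin{lemma}\label{oned}
Let $d=1$, and let $v$ be a solution of \eqref{model} with $|v|\le1$.

{\rm(i)} If $v$ is a solution in $Q_1$, then for some $\alpha>0$ the parabolic $C^\alpha(Q_{1/2})$ norm of $v''$ is at most $N$.

{\rm(ii)} If $v$ is a solution in $Q_1^+$ and vanishes for $x=0$, then $|v''|\le N$ in $Q^+_{1/2}$.
\end{lemma}

\begin{proof}
The function $w=v''$ solves the divergence form equation $\partial_tw+(aw')'=0$ with $a=F_{u''}(v'',t)$. So (i) follows from Lemma \ref{semi} and the De Giorgi--Nash--Moser theorem.

In (ii), a barrier gives $|v|\le Nx$ in smaller half cylinders, and then the rescaled Lemma \ref{semi} gives $|v'|\le N$. For $x=0$ we have $\partial_tv=0$, and hence $v''=0$. Thus $v'$ solves $\partial_tv'+(\bar av'')'=0$, where $\bar a=F(v'',t)/v''\in[\delta,\delta^{-1}]$, with zero flux at $x=0$. The energy inequality bounds $w$ in $L_2$. It remains to apply the same theorem to the odd extension of $w$.
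\end{proof}

\begin{lemma}\label{reduce}
Let $J=(-1,1)$ or $J=(0,1)$, and let $\Pi=(0,1)\times J\times\{|x'|<1\}$. Let $v\in C(\bar\Pi)$ solve \eqref{model}. Suppose that $|v-U(t,x^1)-P(x)|\le\eps$ in $\Pi$, where $U$ is continuous and $P$ is a quadratic polynomial. Let $W(t,x^1)$ solve
\[
\partial_tW+F(W''e_1e_1^*+D^2P,t)=0\quad\text{in }(0,1)\times J,
\]
with $W=U$ on the parabolic boundary. Then $|v-W-P|\le N\eps$ in $\Pi$.
\end{lemma}

\begin{proof}
Since $W+P$ solves \eqref{model}, for large $N$ the function
\[
\psi=\pm(v-W-P)-3\eps|x'|^2-N\eps(1-t)
\]
satisfies $\partial_t\psi+L\psi\ge0$. It therefore attains its maximum on $\partial'\Pi$. Where $|x'|=1$, we have $\psi(t,x^1,x')\le\psi(t,x^1,0)-\eps$, so the maximum is not attained there. On the rest of $\partial'\Pi$ we have $\psi\le\eps$.
\end{proof}

For $M\in\cS$, the function $P_M=\frac12M_{ij}x^ix^j-\int_0^tF(M,s)\,ds$ solves \eqref{model}. Define the excess
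\[
\mathcal E(v,r)=r^{-2}\min_{M,\ell}\sup_{Q_r}|v-P_M-\ell|.
\]

\begin{lemma}\label{decay}
There are $\rho,\eta\in(0,1/4)$ with the following property. Let $v$ solve \eqref{model} in $Q_1$ with $|v|\le1$. Suppose that, for some constants $c_{ij}$, we have $|D_{ij}v-c_{ij}|\le\eta$ for all $(i,j)\ne(1,1)$ in $Q_{1/2}$ outside a set of measure $\eta$. Then $\mathcal E(v,\rho)\le1/2$.
\end{lemma}

\begin{proof}
Take sequences $v^n,F^n,c^n$ that satisfy the hypotheses with $\eta=\eta_n\to0$. By Lemma \ref{semi}, $D^2v^n$ is bounded in $L_2(Q_{1/2})$, and hence $|c^n_{ij}|\le N$. By the Krylov--Safonov estimate we may assume that $v^n\to v$ and $Dv^n\to Dv$ uniformly in $Q_{1/2}$, and that $c^n\to c$. Then $D_{ij}v=c_{ij}$ for $(i,j)\ne(1,1)$.

For $k\ge2$, the function $D_kv-c_{kj}x^j$ thus depends only on $t$. It is a uniform limit of solutions of equations $\partial_tw+Lw=0$. Hence it satisfies both Pucci inequalities in the viscosity sense, and so it is constant. It follows that $v=U(t,x^1)+P(x)$, where $P$ is a quadratic polynomial with coefficients bounded by $N$.

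Lemma \ref{reduce}, rescaled by $1/4$, gives solutions $W^n(t,x^1)$ of one-dimensional equations such that $v^n-W^n-P\to0$ uniformly in $Q_{1/4}$. Apply Lemma \ref{oned}(i) to $W^n+\int_0^tF^n(D^2P,s)\,ds$. We find that, in $Q_\rho$ with $\rho\le1/8$, the Hessian of $W^n+P$ differs from its value $M$ at the origin by at most $N\rho^\alpha$. By the equation, $\partial_tW^n$ differs from $\partial_tP_M$ by at most $N\rho^\alpha$ as well. Hence
\[
\limsup_{n\to\infty}\mathcal E(v^n,\rho)\le N\rho^\alpha,
\]
with $N$ independent of the sequences. Fix $\rho$ so that $N\rho^\alpha\le1/4$. The existence of $\eta$ now follows by contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The class $\frF$ is invariant under the change $F\to F(\lambda u'',t)/\lambda$, $\lambda>0$, so we may assume that $\sup|v|=1$. By \eqref{convex}, a translation, and a dilation, \eqref{point} reduces to the following claim. If $v$ solves \eqref{model} in $Q_1$, $|v|\le N$, and $D^2v>0$, then the eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ of $D^2v(0)$ satisfy $\lambda_1\le N(1+\lambda_2)$.

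Rotate the coordinates so that $D^2v(0)={\rm diag}(\lambda_i)$, and put $\tau=(\lambda_2/\lambda_1)^{1/2}$. Let $e$ run over the vectors $e_k+e_l$ and $e_k\pm\tau e_1$ with $k,l\ge2$. With $\rho,\eta$ from Lemma \ref{decay}, set
\[
m_j(e)=\inf_{Q_{\rho^j}}D_{ee}v.
\]
These numbers increase with $j$, and $0\le m_j(e)\le D_{ee}v(0)\le4\lambda_2$.

Apply the weak Harnack inequality to $D_{ee}v-m_j(e)$, discarding a thin slab next to $t=0$. We obtain $i=i(d,\delta)$ such that, for all $e$,
\[
0\le D_{ee}v-m_j(e)\le N\big(m_{j+i}(e)-m_j(e)\big)
\]
in $Q_{\rho^j/2}$ outside a set of measure $\eta\rho^{j(d+2)}$. Each $D_{kl}v$ with $(k,l)\ne(1,1)$ is a linear combination of the $D_{ee}v$ with coefficients bounded by $N/\tau$. Outside the same set, it therefore differs from a constant by at most
\[
o_j:=N\tau^{-1}\sum_e\big(m_{j+i}(e)-m_j(e)\big).
\]
The sum over $j$ telescopes, so $\sum_jo_j\le N\lambda_2/\tau=N(\lambda_1\lambda_2)^{1/2}$.

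Put $\mathcal E_j=\mathcal E(v,\rho^j)$, with the minimum attained at $M_j,\ell_j$. Suppose that $\mathcal E_j>0$ and $o_j\le\eta\mathcal E_j$. The function
\[
\rho^{-2j}\mathcal E_j^{-1}(v-P_{M_j}-\ell_j)(\rho^{2j}t,\rho^jx)
\]
solves an equation of the form \eqref{model}, and Lemma \ref{decay} gives $\mathcal E_{j+1}\le\mathcal E_j/2$. In all other cases, $\mathcal E_{j+1}\le\rho^{-2}\mathcal E_j\le No_j$. Hence $\sum_j\mathcal E_j\le N+N\sum_jo_j$.

Comparing the approximating polynomials at $t=0$, we see that $|M_0|\le N$, $|M_{j+1}-M_j|\le N\mathcal E_j$, and $M_j\to D^2v(0)$. Thus $\lambda_1\le N+N(\lambda_1\lambda_2)^{1/2}$, which proves the claim and \eqref{point}.

By \eqref{point}, Lemma \ref{semi}, and scaling, if $Q_{4r}(z)\subset Q_2$, then
\[
(|D^2v|^3)^{1/3}_{Q_r(z)}\le Nr^{-2}\inf_\ell\sup_{Q_{2r}(z)}|v-\ell|\le N(|D^2v|)_{Q_{4r}(z)}.
\]
The second inequality follows from the local maximum principle, the parabolic Poincar\'e inequality \cite[Lemma 5.1]{DKL}, and the bound $|\partial_tv|\le N|D^2v|$. Consequently, the even extension of $|D^2v|$ across $t=0$ satisfies a reverse H\"older inequality on centered parabolic cylinders. Gehring's lemma in its parabolic form \cite{GS82} yields \eqref{three}.
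\end{proof}

\begin{lemma}\label{bv}
Suppose that
\begin{equation}\label{bvs}
|\partial_tF(u'',t)|\le\Lambda'(t)(|u''|+1),\qquad 0\le\Lambda\le V.
\end{equation}
If $v$ solves \eqref{model} in $Q_2$ and $|v|\le1$, then $|D^2v|\le N(d,\delta,V)$ in $Q_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{semi} and ellipticity, for large $N_1$ the function $w=N_1-\partial_tv$ is comparable to $|D^2v|+1$ in $Q_{3/2}$. Differentiating the equation in $t$ gives
\[
\partial_tw+Lw=(\partial_tF)(D^2v,t)\ge-N\Lambda'w.
\]
So $e^{N\Lambda}w$ is a subsolution, and it is bounded in $L_2$ by Lemma \ref{semi}. The local maximum principle finishes the proof.
\end{proof}

\section{Estimates near a flat boundary}\label{S3}

Here and in the next section we are in case (a) or (b) of Theorem \ref{T1}. Put $q=3+\eps$ in case (a) with $d=2$, and $q=p+1$ otherwise. Constants may now depend also on $p$ and $V$.

Let $F\in\frF$ be smooth, and in case (b) let it satisfy \eqref{bvs}. Theorem \ref{T2}, Lemma \ref{oned}(i), and Lemma \ref{bv} show that solutions of \eqref{model} in $Q_{2r}$ satisfy
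\begin{equation}\label{int}
(|D^2v|^q)^{1/q}_{Q_r}\le N\big(1+r^{-2}\inf_\ell\sup_{Q_{2r}}|v-\ell|\big).
\end{equation}
Indeed, \eqref{bvs} is preserved under parabolic dilations and under division of $v$ by a constant $\lambda\ge1$.

\begin{lemma}\label{bdry}
For such $F$, let $v$ solve \eqref{model} in $Q_2^+$, vanish for $x^1=0$, and satisfy $|v|\le1$. Then $\|D^2v\|_{L_q(Q_1^+)}\le N$.
\end{lemma}

\begin{proof}
As in Lemma \ref{oned}, we have $|Dv|\le N$ in $Q^+_{3/2}$. For $k\ge2$, the function $D_kv$ solves a linear equation and vanishes for $x^1=0$. A barrier gives $|D_kv|\le Nx^1$ in $Q^+_{5/4}$.

Move an arbitrary point of $\bar Q_1\cap\{x^1=0\}$ to the origin. For $r\le1/8$, put
\[
\Pi_r=(0,r^2)\times(0,r)\times\{|x'|<r\},\qquad
\omega(r)=1+r^{-2}\inf_{a\in\bR}\sup_{\Pi_r}|v-ax^1|.
\]
In $\Pi_r$ we have $|v-v(t,x^1,0)|\le Nr^2$. Lemma \ref{reduce} with $P=0$ provides a one-dimensional solution $W$ such that $W(t,0)=0$ and $|v-W|\le Nr^2$ in $\Pi_r$. By Lemma \ref{oned}(ii), applied to $W-ax^1$, we have $|W''|+|\partial_tW|\le N\omega(r)$ in $\Pi_{r/2}$. Therefore
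\[
\omega(\rho r)\le N_0\,\omega(r)+N\rho^{-2},\qquad0<\rho\le1/2,
\]
where $N_0$ is independent of $\rho$. Choose $\rho$ so that $2N_0\le\rho^{-1/(2q)}$. Iteration gives $\omega(r)\le Nr^{-1/(2q)}$.

By \eqref{int}, the average of $|D^2v|^q$ over $Q_{x^1/4}(t,x)$ is thus at most $N(x^1)^{-1/2}$ for $(t,x)\in Q_1^+$. Summing over a Whitney covering proves the lemma.
\end{proof}

\begin{lemma}\label{split}
Let $\bar F\in\frF'$, $u\in W^{1,2}_{d+1}(Q_{2r})$, and $\mu>0$. Put
\[
\hat f=\partial_tu+\bar F(D^2u,t),\qquad I=(|D^2u|^{d+1}+|\hat f|^{d+1})^{1/(d+1)}_{Q_{2r}}.
\]
Then $|D^2u|\le h_1+h_2$ in $Q_r$, where $h_1,h_2\ge0$ and
\[
(h_1^q)^{1/q}_{Q_r}\le NI,\qquad(h_2^\gamma)^{1/\gamma}_{Q_r}\le N(|\hat f|^{d+1})^{1/(d+1)}_{Q_{2r}}+\mu I.
\]
The same is true for half cylinders if $u=0$ for $x^1=0$.
\end{lemma}

\begin{proof}
We may assume that $r=I=1$. By \cite[Corollary 5.3 and Lemma 7.1]{DKL}, we have $|u-\ell|\le N$ for some $\ell$, which in the second case is a multiple of $x^1$.

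Mollify $\bar F$ in $(u'',t)$ and subtract the value at $u''=0$. This gives a smooth $F\in\frF$ that satisfies \eqref{bvs} in case (b), and for which $F(D^2u,t)-\bar F(D^2u,t)$ is as small as we please in $L_{d+1}$. Let $v$ solve \eqref{model} with $v=u$ on the parabolic boundary. Then $|v-\ell|\le N$ by the maximum principle. Take $h_1=|D^2v|$ and $h_2=|D^2(u-v)|$. Estimate $h_1$ by \eqref{int} or Lemma \ref{bdry}, and $h_2$ by \eqref{lin}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

\emph{The a priori estimate.} We use the approximation method of \cite{Ca89,CP98} with the stopping argument of \cite{AM07}. Extend $w=u-g$ by zero for $t>T$. Put $X=(0,\infty)\times\cD$, $h=|D^2w|$, and
\[
f=N_1(\bar G+|u|+|Du|+|Dg|+|D^2g|+|\partial_tg|)I_{t<T}.
\]
The constant $N_1$ is chosen so large that $|\partial_tw+F(D^2w,t,x)|\le\theta h+f$, and that $f$ dominates the first-order terms produced by flattening $\partial\cD$. For $z=(t,x)\in X$, set $X_r(z)=X\cap\big((t-r^2,t+r^2)\times B_r(x)\big)$. Fix $s\in(d+1,p)$.

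We claim that for any $\mu\in(0,1)$, if $\theta$ and $r_0$ are small enough, then for all $z\in X$ and $r\le r_0$ we can write $h\le h_1+h_2$ in $X_r(z)$ with
\begin{equation}\label{loc}
\begin{split}
(h_1^q)^{1/q}_{X_r(z)}&\le N(h^s+f^s)^{1/s}_{X_{50r}(z)},\\
(h_2^\gamma)^{1/\gamma}_{X_r(z)}&\le\mu(h^s)^{1/s}_{X_{50r}(z)}+N(f^s)^{1/s}_{X_{50r}(z)}.
\end{split}
\end{equation}
Here $N$ is independent of $\mu$, $R_0$, $K$, and $T$.

To see this, put $t'=(t-r^2)_+$ and take $\bar F$ from Assumption \ref{A} for $Q_{50r}(t',x)$. Let $\vartheta$ be the integrand in that assumption. Then $\vartheta\le N$, and its average is at most $N\theta$.

If ${\rm dist}(x,\partial\cD)\ge4r$, apply Lemma \ref{split} to $w$ in $Q_{4r}(t',x)$. Otherwise, flatten $\partial\cD$ near the point closest to $x$ by a $C^{1,1}$ map whose Jacobian matrix at that point is orthogonal. Then apply Lemma \ref{split} in a half cylinder of radius $20r$, with $\bar F$ rotated accordingly. In both cases
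\[
|\hat f|\le N(\vartheta+\theta+r)h+Nf,
\]
and H\"older's inequality gives \eqref{loc}.

Put $k=(h^s+\mu^{-s}f^s)^{1/s}$. There is $\lambda_0=N(r_0,\cD)\|k\|_{L_s(X)}$ such that $(k^s)_{X_r(z)}\le\lambda_0^s$ for all $r\ge r_0/5$. Let $\lambda>\lambda_0$ and $A>1$. For almost every $z$ with $h(z)>A\lambda$, there is a largest $r<r_0/5$ such that $(k^s)_{X_r(z)}=\lambda^s$. By Vitali's lemma, we can select disjoint sets $X_{r_i}(z_i)$ of this kind so that the sets $X_{5r_i}(z_i)$ cover $\{h>A\lambda\}$ up to a null set.

Apply \eqref{loc} and Chebyshev's inequality on each $X_{5r_i}(z_i)$. We get
\begin{align*}
|\{h>A\lambda\}|&\le N(A^{-q}+\mu^\gamma)\sum_i|X_{r_i}(z_i)|\\
&\le N(A^{-q}+\mu^\gamma)\lambda^{-s}\int_{\{k>\lambda/2\}}k^s\,dx\,dt.
\end{align*}
Multiplying by $\lambda^{p-1}$ and integrating yields
\[
\|h\|_{L_p}^p\le N(A^{p-q}+A^p\mu^\gamma)\|k\|_{L_p}^p+(A\lambda_0)^p|\cD_T|.
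\]
Since $q>p$, we can choose first $A$ and then $\mu$ so that the term with $\|h\|_{L_p}$ on the right is absorbed. This fixes $\theta$ and $r_0$, and gives
\[
\|h\|_{L_p}\le N(\|f\|_{L_p}+\|h\|_{L_s}).
\]

By $({\rm H}_3)$, we have $|\partial_tw+Lw|\le Nf$ for some $L$. Use \eqref{lin} on a finite covering by cylinders and flattened half cylinders. For some $\gamma'>0$ this gives $\|h\|_{L_{\gamma'}}\le N(\sup|w|+\|f\|_{L_p})$. Now interpolate $\|h\|_{L_s}$ between $L_{\gamma'}$ and $L_p$, and interpolate $Du$ between $u$ and $D^2u$. Finally, bound $\sup|u|$ by the Aleksandrov estimate and $\partial_tu$ by the equation. This proves \eqref{est}.

\emph{Uniqueness.} By $({\rm H}_2)$ and $({\rm H}_3)$, the difference of two solutions satisfies $\partial_tw+Lw+b^iD_iw-cw=0$ with bounded $b$ and $c\ge0$. By the Aleksandrov estimate it vanishes.

\emph{Existence.} We use a special case of \cite[Theorem 1.9]{Kr17}. Let $p'>d+2$, $\bar G\in L_{p'}$, and $g\in W^{1,2}_{p'}$. Suppose that $({\rm H}_1)$--$({\rm H}_3)$ hold, and that Assumption \ref{A} holds with $\bar F$ independent of $t$. If $\theta$ is small, depending only on $d,p',\delta$, and the $C^{1,1}$ norm of $\partial\cD$, then a solution in $W^{1,2}_{p'}(\cD_T)$ exists.

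Let $F_n$ and $G_n$ be the mollifications in $t$, at scale $1/n$, of $F$ and of $GI_{\cD_T\cap\{\bar G\le n\}}$. They satisfy $({\rm H}_1)$--$({\rm H}_3)$ with bounded functions $\bar G_n$ such that $\|\bar G_n\|_{L_p}\le\|\bar G\|_{L_p}$.

Moreover, $F_n$ satisfies Assumption \ref{A} with $2^{d+2}\theta$ and $R_0/2$. Indeed, for $\sigma\in[jr^2,(j+1)r^2)$ we have $Q_r(\tau+\sigma,z)\subset Q_{2r}(\tau+jr^2,z)$. Let $\bar F^j$ correspond to the latter cylinder. Averaging $\bar F^j(u'',t+\sigma)$ against the mollifier gives the required $\bar F_n\in\frF'$.

Next, $|\partial_tF_n|\le Nn|u''|$. If $r$ is small, depending on $n$, we may therefore freeze $t$ in $\bar F_n$, at a time when the integral over $B_r(z)$ does not exceed its mean value. This increases the constant $2^{d+2}\theta$ by at most $\theta$.

After decreasing $\theta$, the quoted theorem with $p'=p+d$ gives solutions $u_n$ with smooth data $g_n$, where $g_n\to g$ in $W^{1,2}_p$. By \eqref{est} they are bounded in $W^{1,2}_p$. Along a subsequence, $u_n\to u$ uniformly and weakly in $W^{1,2}_p$, and $Du_n\to Du$ in $L_p$. We may also assume that, for almost every $(t,x)$, $F_n+G_n\to F+G$ locally uniformly in $(u'',u',u)$.

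The left-hand side of \eqref{main}, evaluated at $u_n$, is then bounded in $L_p$ and tends to zero in measure. Hence it tends to zero in $L_{d+1}$. By \eqref{lin}, applied to $u_n-u_m$, the Hessians $D^2u_n$ converge in measure. Thus $u$ solves \eqref{main}, and the theorem is proved. \qed

\section{Steering solutions by the choice of the operator}\label{S5}

From now on we reverse time and consider the Cauchy problem
\begin{equation}\label{cauchy}
\partial_tu=F(D^2u,t)\quad\text{in }(0,T)\times\bR^d,\qquad u(0)=u_0.
\end{equation}
We put $m=2$ in case (i) of Theorem \ref{T3} and $m=1$ in case (ii), so that $d>m$.

Call $F$ \emph{admissible} if it has the following properties.
\begin{itemize}
\item It belongs to $\frF$ for some $\delta$.
\item The interval $[0,T]$ splits into finitely many intervals, on each of which $|\partial_tF|\le N(|u''|+1)$.
\item If $m=2$, it is positively homogeneous of degree one.
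\end{itemize}
When an operator written below does not vanish at $u''=0$, we subtract $F(0,t)$. This changes $u$ only by a function of $t$.

Fix a large integer $n$, and put $\langle x\rangle=(1+|x|^2)^{1/2}$ and
\[
\|w\|=\sup_x\langle x\rangle^{-n}|w(x)|,\qquad[w]=\inf_\ell\|w-\ell\|.
\]
Constants may depend on $n$. If $F$ is admissible, $u_0$ is continuous, and $\|u_0\|<\infty$, then \eqref{cauchy} has a unique continuous solution such that $\|u(t)\|$ is bounded and $\partial_tu$, $D^2u$ are locally bounded for $t>0$. It is obtained by solving mollified equations in expanding balls, using Lemma \ref{bv} for compactness and \eqref{lin} to pass to the limit.

Let $v$ be a function with the same growth and regularity as $u$. Comparison with multiples of $e^{Nt}\langle x\rangle^n$ gives
\begin{equation}\label{comp}
[u(T)-v(T)]\le N[u_0-v(0)]+N\int_0^T[\partial_tv-F(D^2v,t)]\,dt.
\end{equation}
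Here $N$ depends only on $d,n,T$, and the \emph{upper} ellipticity bound. The seminorm can be used on the right because adding a time-dependent affine function to $v$ does not change $D^2v$.

We identify $P\in\cS$ with the form $\frac12P_{ij}x^ix^j$. A cubic form $C$ is called \emph{nondegenerate} if $D_eC\not\equiv0$ for all $e\ne0$. Let $\cC$ be a compact set of nondegenerate cubic forms. If $m=1$, the matrix $P$ below is arbitrary. If $m=2$, we require that
\begin{equation}\label{trans}
(D_{11}+D_{dd})C=0\ \text{ for }C\in\cC,\qquad P\ge I,\qquad P_{11}+P_{dd}\ge d^{-1}\tr P.
\end{equation}

\begin{lemma}\label{steer}
There are $c,N,N_1>0$, depending only on $d,n$, and $\cC$, with the following property. Let $0<\rho<1$, $0<\eps\le c\rho^2$, $C\in\cC$, and $\phi\in C^\infty$. Suppose that
\[
[u_0-P-C]\le\eps,\qquad\|D^i\phi\|\le\eps\quad\text{for }0\le i\le4.
\]
Then there is an admissible $\frac12$-elliptic $F$ on $[0,1+\rho^2]$, equal to $\tr u''$ for $t\le1$, such that
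\[
\big[\big(u(1+\rho^2)-P-N_1\eps|x|^2-C-\phi\big)(\rho\,\cdot)\big]\le N\eps\rho^n.
\]
\end{lemma}

\begin{proof}
Run the heat equation for unit time, and then reset the clock to zero. Up to an affine function, $u$ is now $P+C+e(0)$. Here $e(t)$ is caloric and $\|D^ie(t)\|\le N\eps$ for $i\le4$ and $t\in[0,1]$.

For $\tau=t\rho^{-2}\in[0,1]$, set
\[
v=P+C+t\Delta(P+C)+(1-\tau)e(t)+\tau(\phi+N_1\eps|x|^2).
\]
Then
\[
g:=\partial_tv-\Delta v=\rho^{-2}(\phi-e+N_1\eps|x|^2)-\tau\Delta(\phi+N_1\eps|x|^2).
\]
Put $\mu=\eps\rho^{-2}\le c$. Fix $N_1$ so large that $D^2g\ge\mu I$ in $\bar B_1$. We also have $\|g\|+\|Dg\|\le N\mu$ and $\|D^i(v-P-C)\|\le N\eps$ for $2\le i\le4$.

For each $t$ and each $\xi\in\bar B_1$ we construct a function
\[
\Phi_{t,\xi}(M)=b+b^{ij}(M-P)_{ij},\qquad|b|+|(b^{ij})|\le N\mu,
\]
such that $\Phi_{t,\xi}(D^2v(t,x))$ and $g(t,x)$ agree to first order at $x=\xi$. If $m=2$, we require $\Phi_{t,\xi}$ to be linear, that is, $b=b^{ij}P_{ij}$.

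The matrices $D_kD^2v(t,\xi)$ are within $N\eps$ of $D_kD^2C$. For small $c$ they are therefore linearly independent, uniformly in $C\in\cC$. If $m=1$, we take the least-norm solution of
\begin{equation}\label{sys}
b^{ij}D_{ijk}v(t,\xi)=D_kg(t,\xi),\qquad k=1,\dots,d,
\end{equation}
and then adjust $b$. If $m=2$, we add to \eqref{sys} the equation
\[
b^{ij}\big(D_{ij}v-\xi^kD_{ijk}v\big)(t,\xi)=\big(g-\xi^kD_kg\big)(t,\xi).
\]
The matrix on the left is within $N\eps$ of $P$. By \eqref{trans}, the matrices $P/|P|$ and $D_kD^2C$ are uniformly linearly independent, and $|P|\ge1$. The least-norm solution thus satisfies $|(b^{ij})|\le N\mu$, and the added equation gives $|b^{ij}P_{ij}|\le N\mu$. In both cases $\Phi_{t,\xi}$ is smooth in $(t,\xi)$.

For small $c$, the function $x\mapsto g-\Phi_{t,\xi}(D^2v)$ has Hessian at least $(\mu-N\mu\eps)I>0$ in $\bar B_1$. It vanishes to first order at $\xi$, so it is nonnegative in $\bar B_1$. Define
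\[
F(u'',t)=\tr u''+\max_{|\xi|\le1}\Phi_{t,\xi}(u'').
\]
This operator is admissible, it is $\frac12$-elliptic for small $c$, and $\partial_tv=F(D^2v,t)$ in $\bar B_1$. For $|x|\ge1$ we have $|\partial_tv-F(D^2v,t)|\le N\mu|x|^n$.

Make the change of variables $(t,x)\to(\rho^2t,\rho x)$. The time interval then has unit length, and the residual has norm at most $N\mu\rho^{n+2}=N\eps\rho^n$. Now \eqref{comp} proves the lemma.
\end{proof}

\section{Proofs of Theorem \ref{T3} and Corollary \ref{C}}\label{S6}

Write $x=(z,y)$, where $z\in\bR^m$ and $y\in\bR^{d-m}$. Let $S_t$ be the heat semigroup in $z$. To \emph{renumber} the coordinates means to shift them cyclically, so that $x^1$ becomes the last one.

\subsection*{The profiles}
We choose nonzero smooth functions $b_0,b_1,\dots,b_{d-m}\ge0$ of $z$ with disjoint supports, which are compact for $j\ge1$. By integration from the origin we define $\beta_j(z)$ so that
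\[
D_{1m}\beta_0=-b_0,\qquad D_{1m}\beta_j=b_j\quad(j\ge1).
\]
Put $f=S_1\beta_0$. The function $b_0$ is specified as follows.

If $m=1$, multiply $z^2$ by a cutoff that vanishes near $0$ and equals one outside a small neighborhood of $0$. Then add a function from $C_0^\infty(1,2)$ so that
\[
\int(b_0-z^2)z^ie^{-z^2/4}\,dz=0,\qquad0\le i<n.
\]
If the neighborhood is small enough, the correction is small, and so $b_0\ge0$. The bounded function $S_1(b_0-z^2)$ vanishes to order $n$ at $0$. Hence, for some quadratic polynomial $f_2$,
\begin{equation}\label{quartic}
|f+z^4/12-f_2|\le N|z|^n\quad\text{on }\bR.
\end{equation}
In this case we let $h(z)\ne0$ be the cubic Taylor term of $S_1(z_-^2)$ at $0$.

If $m=2$, take $b_0\in C_0^\infty(\{z^1<0\})$. Then $D_{112}f(0)\ne0$. Add suitable multiples of $(z^1)^3$ and $(z^2)^3$ to $\beta_0$, so that the cubic Taylor term $h(z)$ of $f$ at $0$ is harmonic. It is still nonzero, and $D^4f$ is bounded.

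In both cases, the function
\[
\phi_0=\beta_0(z)+\sum_{j\ge1}y^j\beta_j(z)
\]
and its derivatives of order at most four are bounded by $N\langle x\rangle^4$.

Put $a_j=S_1b_j(0)>0$. Let $\Psi(s)$ be the solution at time one of the one-dimensional heat equation with initial value $s_+$. Then $\Psi''>0$ and $\Psi'''(-1)\ne0$. Let $\cC_0$ be the set of the forms
\begin{equation}\label{out}
h(Rz)+\tfrac16\Psi'''(-1)\sum_ja_j(y^j)^3,\qquad R\in SO(m),
\end{equation}
written in the renumbered coordinates. For some nonzero constants $c_i$, these forms are
\[
\sum_{i=1}^dc_i(x^i)^3\quad(m=1),\qquad
\tilde h(x^d,x^1)+\sum_{i=2}^{d-1}c_i(x^i)^3\quad(m=2),
\]
where $\tilde h\ne0$ is a harmonic cubic form. Define
\begin{align*}
C_*&=x^1(x^2)^2+\sum_{i=3}^dc_i(x^i)^3&&(m=1),\\
C_*&=x^d\big((x^1)^2+(x^2)^2\big)-\tfrac13(x^d)^3+\sum_{i=3}^{d-1}c_i(x^i)^3&&(m=2).
\end{align*}

There is a compact connected set $\cC$ of nondegenerate forms that contains $\cC_0$ and $C_*$, and that satisfies the first condition in \eqref{trans} if $m=2$. For $m=1$, take the segment joining the two forms. The part involving $x^1,x^2$ is never a perfect cube along this segment. For $m=2$, first move $\tilde h$ to $x^d(x^1)^2-\frac13(x^d)^3$ through nonzero harmonic forms. Then move $c_2(x^2)^3$ to $x^d(x^2)^2$ along a segment. If $D_eC=0$ for one of these forms, then the terms free of $x^2$ force $e^i=0$ for $i\ne2$, and the remaining terms force $e^2=0$.

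Take $c,N$ from Lemma \ref{steer} for this $\cC$. Fix a small $\rho_0\le1/2$ with $N\rho_0^{n-3}\le\rho_0$, and put $\eps_0=c\rho_0^2$. We may assume that $\eps_0$ is so small that the following holds. Whenever $C\in\cC_0$ and $[w-P-C]\le\eps_0$, the solution of the heat equation with initial value $w$ stays at distance at least $c_0>0$ in $L_1(B_1)$ from all quadratic polynomials for $t\in[0,1]$.

Let $\rho$ be a large integer power of $\rho_0$, and put
\[
\sigma=\rho^{n/2}.
\]
We write $\rho^{O(1)}$ for a quantity that lies between $\rho^{N_0}$ and $\rho^{-N_0}$ for all small $\rho$, where $N_0$ is an \emph{absolute} constant. The notation $w=\tilde w+O(\eta)$ means that $[w-\tilde w]\le N\eta$, with $N$ independent of $\rho$, $P$, and $u_0$.

Let $\cU$ be the set of continuous $u_0$ such that $[u_0-P-C]\le\eps_0$ for some $C\in\cC_0$ and $P\in\cS$. If $m=2$, we require in addition that
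\begin{equation}\label{P}
\begin{gathered}
P\ge I,\qquad P_{11}+P_{dd}\ge\tfrac12\tr P,\\
P_{dd}\le\sigma^{-4/5},\qquad P_{11}\le\sigma^{-2/5},\qquad P_{ii}\le\sigma^{-1/20}\quad(1<i<d).
\end{gathered}
\end{equation}
For small $\rho$ this set is not empty.

\subsection*{One round of the construction}

\begin{proposition}\label{round}
Let $n$ be large, and let $\rho$ be small depending on $n$. There exist $\delta$, $T_0$, $x_0$, a number $A$, and a matrix $E={\rm diag}(E_zI_m,E_yI_{d-m})$ with
\[
A=\sigma\rho^{O(1)},\qquad E_z=\sigma^{1/(m+1)}\rho^{O(1)},\qquad E_y=\sigma\rho^{O(1)},
\]
such that the following holds. For every $u_0\in\cU$ there is an admissible $\delta$-elliptic $F$ on $[0,T_0]$, equal to $\tr u''$ for $t\le1$, for which $A^{-1}u(T_0,x_0+Ex)$ belongs to $\cU$ after renumbering.
\end{proposition}

\begin{proof}
We alternate flows with translations, diagonal dilations, and divisions of $u$ by constants. An operator that is admissible in the new variables corresponds to one that is admissible in the old variables. Its ellipticity constant changes by a factor that depends only on the dilation. The number of flows, their durations and ellipticity bounds, and all the rescalings will be independent of $u_0$. This will give $\delta$, $T_0$, $x_0$, $A$, and $E$. We keep the letter $P$ for the current quadratic part.

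\emph{Step 1: preparation.} Apply Lemma \ref{steer} with $\rho_0$ in place of $\rho$, with $\eps\le\eps_0$, and with $\phi=C'-C$, where $C'\in\cC$ is close to $C$. Then replace $u$ by $\rho_0^{-3}u(\rho_0\,\cdot)$. This turns $C$ into $C'$ and $P$ into $\rho_0^{-1}(P+2N_1\eps I)$, and the new error is at most $\rho_0\eps$. Condition \eqref{trans} is preserved.

Since $\cC$ is compact and connected, a fixed number of such moves with $\eps=\eps_0$ leads from any $C\in\cC_0$ to $C_*$. Further moves with $\phi=0$, which contract $x$ by a total factor $\rho^2$, reduce the error to $\eps=\eps_0\rho^2\le c\rho^2$.

If $m=2$, rotate the $z$ coordinates so that $P_{12}=0$. We undo this rotation at the end of the proof. It commutes with all the rescalings that follow.

Now apply Lemma \ref{steer} with the parameters $\rho,\eps$ and with $\phi=\eps\rho^9\phi_0(x/\rho)$, where $\phi_0$ is taken in the rotated coordinates. For small $\rho$ we have $\|D^i\phi\|\le N\eps\rho\le\eps$ for $i\le4$. Substituting $x\to\rho x$ and dividing by $\eps\rho^9$ gives
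\[
u=P+\lambda C_*+\phi_0+O(\rho^{n-9}),\qquad\lambda=\eps_0^{-1}\rho^{-8}.
\]
All rescalings so far are by factors $\rho^{O(1)}$. The original $P$ has been replaced by $\nu(P+sI)$, where $0\le s\le N$ and $\rho^{-11}\le\nu=\rho^{O(1)}$.

\emph{Step 2: creating the kinks.} Substitute $y\to\sigma y$. Every term of $C_*$ is at least quadratic in $y$, except for the term $x^d|z|^2$ when $m=2$. For large $n$ we therefore have
\[
u=P+\beta_0+\sigma\sum_jy^j\tilde\beta_j+O(\sigma\rho^2).
\]
Here $\tilde\beta_j=\beta_j$, except that $\tilde\beta_{d-2}=\beta_{d-2}+\lambda|z|^2$ when $m=2$. In all cases $D_{1m}\tilde\beta_j=b_j$.

For $t\in[0,1]$ run the equation
\[
\partial_tu=\Delta_zu+\sigma^2\Delta_yu+I_{t<\rho}\,(D_{1m}u-P_{1m})_+.
\]
Its operator is admissible, since $P_{12}=0$ when $m=2$, and its upper ellipticity bound is $2$. Take a smooth $\psi$ with $|\psi(s)-s_+|\le\rho$ and $|\psi''|\le N/\rho$. We compare $u$ with
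\[
v=P+S_t\beta_0+\sigma\sum_jy^jS_t\tilde\beta_j+\sigma\sum_j\psi(y^j)\int_0^{t\wedge\rho}S_{t-s}b_j\,ds.
\]
Up to a constant, $\partial_tv-\Delta_zv=\sigma I_{t<\rho}\sum_j\psi(y^j)b_j$. Also, $\sigma^2\Delta_yv=O(\sigma^3)$. For $t<\rho$,
\[
\Big|D_{1m}v-P_{1m}+S_tb_0-\sigma\sum_jy^jb_j\Big|\le N\sigma\rho\langle y\rangle.
\]
We have $S_tb_0\ge0$ everywhere, and $S_tb_0\le Ne^{-1/(N\rho)}$ on the supports of the $b_j$, $j\ge1$. These supports are disjoint, so
\[
\Big|(D_{1m}v-P_{1m})_+-\sigma\sum_j\psi(y^j)b_j\Big|\le N\sigma\rho\langle y\rangle.
\]
This error acts only during time $\rho$. By \eqref{comp}, $u(1)=v(1)+O(\sigma\rho^2)$.

Now substitute $z\to\rho^{10}z$ and divide by $\sigma\rho$. The terms containing $\tilde\beta_j$ become $O(\lambda\rho^9)=O(\rho)$, and we obtain
\begin{equation}\label{kink}
u=P+(\sigma\rho)^{-1}f(\rho^{10}z)+\sum_ja_j\psi(y^j)+O(\rho).
\end{equation}

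\emph{Step 3: matching the scale in $z$.} If $m=2$, contract $z$ further, so that the total factor in Steps 2 and 3 is $(\sigma\rho)^{1/3}$. By Taylor's formula, with the quadratic part of $f$ included in $P$,
\begin{equation}\label{two}
u=P+h(z)+\sum_ja_j(y^j)_++O(\rho).
\end{equation}

If $m=1$, put $\Theta=\rho^{39}/\sigma$. By \eqref{quartic}, after changing $P$ we may replace the second term in \eqref{kink} by $-\Theta z^4/12$. For $t\in[0,1]$ run the equation
\[
\partial_tu=(D_{11}u-P_{11}+4\Theta t)_++\sigma^2\Delta u,
\]
and compare $u$ with
\[
v=P+\Theta\Big(-\frac{z^4}{12}+\frac{(6t-z^2)_+^2}{24}\Big)+\sum_ja_j\psi(y^j).
\]
This function has locally bounded derivatives $\partial_tv$ and $D^2v$. Direct computation gives
\[
\partial_tv=\tfrac12\Theta(6t-z^2)_+=(D_{11}v-P_{11}+4\Theta t)_+\quad\text{(a.e.)},
\]
and $\sigma^2\Delta v=O(\rho)$. Hence $u(1)=v(1)+O(\rho)$. Substitute $z\to\sqrt6+\Theta^{-1/2}z$. Since $\Theta^{-1/2}\le\rho$ for large $n$, we obtain
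\begin{equation}\label{one}
u=P+z_-^2+\sum_ja_j(y^j)_++O(\rho).
\end{equation}

\emph{Step 4: return to a cubic form.} Starting from \eqref{two} or \eqref{one}, run the heat equation in all variables for unit time. The main term then has bounded fourth derivatives. Move the point $z=0$, $y=(-1,\dots,-1)$ to the origin, substitute $x\to\rho^{1/4}x$, and divide by $\rho^{3/4}$. After undoing the rotation, Taylor's formula gives
\[
u=P+C+O(\rho^{1/4}),
\]
where $C$ is one of the forms \eqref{out}. For small $\rho$ the error is less than $\eps_0$. Multiplying the scaling factors of the four steps gives the stated $A$ and $E$.

It remains to check \eqref{P} when $m=2$. After Step 1, the matrix $\nu(P+sI)$ underwent three changes.
\begin{enumerate}
\item A bounded matrix was added to its $z$ block. The result is still at least $I$, because $\nu$ is large.
\item It was conjugated by a diagonal matrix, which multiplied the $z$ block by $(\sigma\rho)^{-1/3}$ and the $y$ block by $\sigma/\rho$.
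\item The matrix ${\rm diag}(a_j\Psi''(-1))>0$ was added to the $y$ block, and the whole was multiplied by $\rho^{-1/4}$.
\end{enumerate}
Thus the new matrix $P'$ satisfies $P'\ge I$ and $P'_{11}\ge\sigma^{-1/3}$. Moreover,
\begin{gather*}
P'_{11}\le\sigma^{-2/5-1/3}\rho^{O(1)},\qquad P'_{22}\le\sigma^{-1/20-1/3}\rho^{O(1)},\\
P'_{ii}\le(\sigma^{1/5}+1)\rho^{O(1)}\quad(i\ge3).
\end{gather*}
For large $n$, these bounds are at most $\sigma^{-4/5}$, $\sigma^{-2/5}$, and $\sigma^{-1/20}$, respectively. Renumbering sends the indices $1,2$ to $d,1$, so \eqref{P} holds. The proposition is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Proposition \ref{round} $d$ times in succession. Each coordinate occupies each position exactly once. The total dilation is therefore \emph{isotropic}, with factor $r=\det E$, and $u$ is divided by $A^d=:r^\kappa$. We have
\[
r=\sigma^{d-m^2/(m+1)}\rho^{O(d)},\qquad A^d=\sigma^d\rho^{O(d)}.
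\]
By taking $n$ large, we can make $\kappa$ as close as we wish to
\[
\kappa_0=\frac{2d}{2d-1}\quad(m=1),\qquad\kappa_0=\frac{3d}{3d-4}\quad(m=2).
\]
In both cases $\kappa_0<2$, and we take $\kappa<2$.

Now fix $n$ and $\rho$. A cycle of $d$ rounds maps $\cU$ into itself. It has a fixed duration $T_1$ and a fixed ellipticity constant $\delta$. Start from any $u_0\in\cU$ and repeat the cycle indefinitely, rescaling time by $r^2$ after each cycle. An isotropic parabolic rescaling does not change $\delta$. We obtain $F\in\frF$, positively homogeneous if $m=2$, and a solution $u$ of \eqref{cauchy} for $t<T_*=T_1/(1-r^2)$. We also obtain times $t_i\uparrow T_*$ and points $x_i\to x_*$ such that
\[
r^{-\kappa i}u(t_i,x_i+r^i\,\cdot)\in\cU.
\]
Comparison with $e^{Nt}\langle x\rangle^n$ shows that $u$ is locally bounded up to $t=T_*$. So is $Du$, by Lemma \ref{semi} applied to the approximating solutions.

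On $[t_i,t_i+r^{2i}]$ the equation is the heat equation. By the choice of $\eps_0$, the rescaled solution stays at distance at least $c_0$ from the affine functions in $L_1(B_1)$ during this interval. Poincar\'e's inequality and scaling give
\[
\int_{t_i}^{t_i+r^{2i}}\!\!\int_{B_{r^i}(x_i)}|D^2u|^p\,dx\,dt\ge N^{-1}r^{\,i(d+2-(2-\kappa)p)}.
\]
In the same way,
\[
[Du(t_i,\cdot)]_{C^\alpha(B_{r^i}(x_i))}\ge N^{-1}r^{\,i(\kappa-1-\alpha)}.
\]
The right-hand sides tend to infinity if $p>(d+2)/(2-\kappa)$ and $\alpha>\kappa-1$, respectively. The values of $\kappa_0-1$ are the thresholds for $\alpha$ in the theorem.

The number $(d+2)/(2-\kappa_0)$ equals $6$ for $m=1$, $d=2$. It equals $25$, $12$, and $11$ for $m=2$ and $d=3,4,5$. In higher dimensions we use these examples, regarding $u$ as independent of the extra variables and adding their Laplacian to $F$. Finally, reverse time, move $(T_*,x_*)$ to the origin, and dilate.
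\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Take $F$ and $v$ from Theorem \ref{T3}(i). After a translation in $x$ and a dilation, $v$ is defined in $Q_R\subset\cD_T$. Let $\zeta$ be a smooth function that equals one in $Q_{R/4}$ and vanishes in $\cD_T\setminus Q_{R/2}$. By the homogeneity and Lipschitz continuity of $F$, the function
\[
f=\partial_t(\zeta v)+F(D^2(\zeta v),t)
\]
satisfies $|f|\le N(|v|+|Dv|)$, so it is bounded. By the Aleksandrov estimate, a solution in $W^{1,2}_p(\cD_T)$ with this $f$ and zero boundary data coincides with $\zeta v$ in $(\tau,T)\times\cD$ for every $\tau>0$. This contradicts $D^2v\notin L_p(Q_{R/4})$.
\end{proof}

\end{document}
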